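\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{How Many Bends Do Orthogonal Crossings Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A RAC drawing of a graph is a poly-line drawing whose edges cross only at right angles.
With two bends per edge such a drawing has linearly many edges, while three bends per edge suffice for all graphs.
We restrict only the total number of bends, and solve the resulting extremal problem up to an additive constant.
The least number of bends in a RAC drawing with $n$ vertices and $4n+k$ edges is $3k+\sqrt{k/2}+O(1)$,
for every feasible $n$ and $k\ge 0$.
We also show that a graph with a two-bend RAC drawing becomes planar after the removal of at most $7n-6$ edges.
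In particular, it has at most $9n-10$ edges if it is triangle-free. The constants $7$ and $9$ are best possible.
\end{abstract}

\section{Introduction}

Crossings at right angles do little harm to the readability of a drawing, but they usually have to be paid for with bends.
The study of this trade-off goes back to Didimo, Eades and Liotta~\cite{Didimo}.

All graphs are finite and simple, unless we call them multigraphs.
In a \emph{RAC drawing} the vertices are distinct points of the plane, and the edges are simple polygonal arcs
that pass through no other vertex. Two edges have finitely many points in common. Each of these points is a common endpoint,
or a crossing at a right angle that is not a bend of either edge. Adjacent edges may cross, and two edges may cross several times.
The class $R_i$ consists of the graphs that have a RAC drawing with at most $i$ bends on every edge.

It is proved in~\cite{Didimo} that $R_3$ contains all graphs and that an $n$-vertex graph in $R_0$, $n\geq 4$, has at most $4n-10$ edges,
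a bound attained whenever $n\equiv 1\pmod 3$.
Fulek, Keszegh and Mori\'c~\cite{FKM} proved the bounds $O(n)$ for $R_1$ and $O(n\log^2 n)$ for $R_2$,
and conjectured a linear bound for $R_2$. Arikushi et al.~\cite{Arikushi} confirmed this, with the bounds $6.5n-13$ and $74.2n$.
These were lowered to $5.5n-11$ by Angelini et al.~\cite{OneBend} and to $20n-24$ by T\'oth~\cite{Toth}, respectively.
There are arbitrarily large graphs in $R_2$ with $10n-46$ edges~\cite{Axis}.

We strengthen the results of~\cite{FKM} in two directions. First, we drop the restriction on individual edges.
Let $\beta(n,m)$ be the least total number of bends in a RAC drawing of a graph with $n$ vertices and $m$ edges.
Applying the above bounds to the edges with at most $0$, $1$ and $2$ bends gives $\beta(n,m)\ge 3m-29.5n$.
We determine $\beta(n,m)$ up to an additive constant for all $m\ge 4n$.

\begin{theorem}
\label{thm:total}
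A RAC drawing with $n\ge 3$ vertices and $b$ bends in total has at most $4n+(b-16)/3$ edges.
Moreover, whenever $k\ge 0$ and $4n+k\le\binom n2$, we have
$$3k+\sqrt{k/2}+11\;\le\;\beta(n,4n+k)\;\le\;3k+\sqrt{k/2}+100 .$$
\end{theorem}

Thus an \emph{average} of at most $3-\varepsilon$ bends per edge already limits the number of edges to $12n/\varepsilon$.
At the other end of the range, the least number of bends in a RAC drawing of $K_n$ is $3\binom n2-\frac{23}{2}n+O(1)$.

Second, for the class $R_2$ we bound the distance from planarity.

\begin{theorem}
\label{thm:planar}
Every graph in $R_2$ on $n\ge 3$ vertices can be made planar by deleting at most $7n-6$ edges.
In particular, if it has no cycle shorter than $g$, where $3\le g\le n$, then it has at most $7n-6+\frac{g}{g-2}(n-2)$ edges.
\end{theorem}

For $g=3$ the last bound equals $10n-12$. The examples with $10n-46$ edges require $7n-40$ deletions,
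so the first statement is tight up to an additive constant. The case $g=4$ is asymptotically tight as well.

\begin{theorem}
\label{thm:bip}
A triangle-free graph in $R_2$ on $n\ge 3$ vertices has at most $9n-10$ edges,
and there are bipartite graphs in $R_2$ with $n$ vertices and $9n-O(\sqrt n)$ edges.
Moreover, infinitely many graphs in $R_2$ have no two-bend RAC drawing in which all crossed segments are parallel to the coordinate axes.
\end{theorem}

The last statement answers a question of Angelini et al.~\cite{Axis}.

The closest earlier results concern restricted drawings. Kaufmann et al.~\cite{Density} proved the bound $10n-19$
for connected two-bend RAC drawings that are non-homotopic, which roughly means that no two edges enclose an empty region.
Their proof uses the bends only through their number, so it also yields a linear inequality between $n$, $m$ and $b$ for such drawings.
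In~\cite{Axis}, a two-bend drawing whose crossed segments are axis-parallel is split into two plane graphs and at most $4n$ further edges.
That decomposition is the model for our argument. We make no assumption of either kind.

Throughout, $G=(V,E)$ has $n$ vertices and $m$ edges, and we do not distinguish vertices and edges from their images in a drawing.
The \emph{segments} of an edge are its maximal straight pieces. An edge is \emph{crossed} if it takes part in a crossing,
and \emph{crossing-free} otherwise. For a face $f$ of a plane multigraph, where loops are allowed,
let $d_f$ be the total length of its boundary walks. Let $r_f$ be the number of components of its boundary, isolated vertices included.
A face with $r_f=1$ and $d_f=1,2,3,4$ is a \emph{monogon}, a \emph{lens}, a \emph{triangle} and a \emph{quadrangle}, respectively.
If there are at least three vertices, then every face with $r_f=1$ has $d_f\geq 1$, and every lens is bounded by two distinct edges.

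\section{Cutting at bends}

All our upper bounds on the number of edges come from the lemma below.
Its proof uses the blocks of Arikushi et al.~\cite{Arikushi} and the angle count of T\'oth~\cite{Toth}.
The additional idea is to color the blocks along a spanning forest, so that cutting the drawing at the changes of color disconnects nothing.

For a plane multigraph with $n$ vertices and $e$ edges, Euler's formula reads $\sum_f(2-r_f)=2-n+e$.
Since $\sum_f d_f=2e$, for every $\lambda$ we have
\begin{equation}
\label{eqn:euler}
\sum_f\bigl(d_f+\lambda(r_f-2)\bigr)=\lambda(n-2)-(\lambda-2)e .
\end{equation}

Given a RAC drawing of $G$, let $G_0=(V,E_0)$ be the plane graph of its crossing-free edges.
Put $m_0=|E_0|$, and let $\tau$ be the number of triangles among the faces of $G_0$.
Let $b^*$ be the number of bends on crossed edges plus the number of crossing-free edges that are not straight.

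\begin{lemma}
\label{lemma:main}
If $n\ge3$, then $G$ has a planar subgraph $H$ such that
$$3m-b^*\le 7n-6+|E(H)|+m_0-\tau .$$
\end{lemma}

\begin{proof}
\emph{Coloring.}
Call two segments of crossed edges adjacent if they cross, and call the connected components of this relation \emph{blocks}.
A block may be a single segment. The segments of a block have at most two directions, which are perpendicular.
So they can be colored red and blue in such a way that crossing segments get different colors,
and we are free to swap the two colors in any block.

Form a multigraph on the set of blocks, in which every bend of a crossed edge joins the blocks of its two segments.
Take a spanning tree in each component of this multigraph. Going through the blocks from the root of each tree,
choose the colors so that the two segments at every bend of the tree have the same color.
A bend of a crossed edge is \emph{good} if its two segments have the same color, and \emph{bad} otherwise.
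Let $c$ be the number of bad bends.

Let $R$ and $B$ be the sets of crossed edges that are entirely red and entirely blue, respectively.
No two edges of $R$ cross, and neither do two edges of $B$. Every other crossed edge has a bad bend, so
\begin{equation}
\label{eqn:RB}
|R|+|B|\ge m-m_0-c .
\end{equation}

Let $W$ be the drawing with a very small open disk around each bad bend erased.
We view $W$ as a plane graph whose nodes are the vertices of $G$, the crossings and the loose ends.
It contains all edges of $R\cup B\cup E_0$, and an initial piece of every edge of $G$ at both of its endpoints.
A \emph{cluster} is a connected component of the crossing relation on the crossed edges. It consists of at least two edges.
By the choice of the colors, any two segments of a cluster are linked by a sequence of crossings and good bends. Therefore
\begin{equation}
\label{eqn:conn}
\text{the part of a cluster that lies in $W\setminus V$ is connected.}
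\end{equation}

\emph{Counting faces.}
A \emph{corner} is the angle between two consecutive edge ends at a vertex of $G$.
A vertex of degree $0$ or $1$ has one corner, of size $2\pi$.
Let $U$ be obtained from $W$ by erasing small disks around the good bends too,
and by removing the crossing-free edges that are not straight.

Follow a boundary walk of a face of $U$. It turns by a multiple of $\pi/2$ at a crossing, by $\pi$ at a loose end,
by $\pi-\alpha$ at a corner of size $\alpha$, and nowhere else. Since it returns to its initial direction,
the sizes of its corners add up to a multiple of $\pi/2$. The total size of all corners is $2\pi n$.
Hence at most $4n$ faces of $U$ have a corner.
We recover $W$ from $U$ by adding $b^*-c$ arcs, each of which splits at most one face into two.
So at most $4n+b^*-c$ faces of $W$ have a corner.

In each of these faces pick one corner, and join it to every other corner of the face by an arc inside the face.
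Choose the arcs disjoint except for their endpoints. Some of them may be loops.
Let $A$ be the set of all these arcs. As $W$ has at least $2m$ corners,
\begin{equation}
\label{eqn:A}
|A|\ge 2m-4n-b^*+c .
\end{equation}

We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $\Delta$ be an open region whose boundary consists of arcs of $A$ and their endpoints,
and whose closure contains at most two vertices. Then no point of $W\cap\Delta$ lies on a crossed edge.
\end{itemize}
Indeed, otherwise by (\ref{eqn:conn}) the region would contain all that is left of some cluster in $W\setminus V$.
The edges of this cluster would have all their endpoints in the closure of $\Delta$.
This is impossible, because there are at least two such edges and $G$ is simple.

\emph{Counting lenses.}
Consider the plane multigraph $M=(V,A\cup B\cup E_0)$. It has the following properties.
\begin{enumerate}[(i)]
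\item \emph{No face is a monogon.}
A monogon would be bounded by a loop of $A$. The loop joins two different corners at one vertex,
so the face would contain an initial piece of an edge of $G$. By $(*)$ that edge is crossing-free.
But then it belongs to $M$ and cannot meet a face of $M$.

\item \emph{Every lens is bounded by an arc of $A$ and an edge of $B\cup E_0$.}
Two edges of $G$ do not bound a lens, since $G$ is simple.
A lens bounded by two arcs contains no point of $W$, by $(*)$ and since $E_0$ belongs to $M$.
The two arcs would then join the same two corners of $W$, contrary to their choice.

\item \emph{An edge of $B$ bounds at most one lens.}
Otherwise the two lenses and the interior of the edge would form a region violating $(*)$.

\item \emph{The edges of $E_0$ bound at most $2m_0-\tau$ lenses.}
They have $2m_0$ sides altogether. A triangle of $G_0$ contains no crossed edge, since its three vertices are already pairwise adjacent.
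Hence it is a face of $W$ with three corners, and it contains exactly two arcs of $A$.
So at least one of its three sides is parallel to neither arc, and bounds no lens inside this triangle.
\end{enumerate}

Let $B'$ be the set of edges of $B$ that bound a lens of $M$.
Apply (\ref{eqn:euler}) to $M$ with $\lambda=3$. By (i), only the lenses give negative terms, and each of them gives $-1$.
With (ii)--(iv) we obtain
\begin{equation}
\label{eqn:M}
|A|+|B|+m_0\le 3n-6+|B'|+2m_0-\tau .
\end{equation}

Put $H=(V,R\cup E_0\cup B')$. This graph is planar: keep $R\cup E_0$ as drawn, and draw each edge of $B'$ along the arc of $A$ with which it bounds a lens.
Adding $|R|-m_0$ to both sides of (\ref{eqn:M}) gives
$$|A|+|B|+|R|\le 3n-6+|E(H)|-\tau .$$
By (\ref{eqn:RB}) and (\ref{eqn:A}), the left-hand side is at least $3m-m_0-b^*-4n$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:total}}

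We begin with a drawing of the complete graph. Most of its edges are routed in the spirit of the three-bend drawings of~\cite{Didimo}.
The use of outer vertices and of axis-parallel end segments to save bends follows~\cite{Axis}.

\begin{lemma}
\label{lemma:clique}
For $h\ge7$, the graph $K_h$ has a RAC drawing with at most three bends per edge and at most $3\binom h2-\frac{23}2h+\frac{79}2$ bends in total.
The edges with fewer than three bends have $8h-37$ bends altogether.
\end{lemma}

\begin{proof}
Let $\ell=h-3$. Three of the vertices are $o=(0,0)$, $p=(0,3)$ and $q=(3,0)$.
The others, $v_i=(x_i,y_i)$ for $1\le i\le\ell$, are equally spaced in clockwise order on an arc of the unit circle inside the open first quadrant.
Thus $x_i$ increases and $y_i$ decreases with $i$.

Draw $op$, $oq$, all $ov_i$, all $v_iv_{i+1}$, and $v_{i-1}v_{i+1}$ for even $i<\ell$, as straight segments.
These are at least $5\ell/2$ edges. They cross only where a chord $v_{i-1}v_{i+1}$ meets the radius $ov_i$, which is perpendicular to it.
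Draw $pq$ with one bend at $(3,3)$.

Choose $0<\varepsilon<1$ so small that the squares $Q_i=[x_i,x_i+\varepsilon]\times[y_i,y_i+\varepsilon]$ have pairwise disjoint projections on both axes.
Give each remaining edge its own number $\delta\in(0,\varepsilon)$, and draw it with the following bends, where $i<j$.
$$
\begin{array}{ll}
v_ip: & (x_i+\delta,\,y_i+\varepsilon),\ \ (x_i+\delta,\,2),\\
v_iq: & (x_i+\varepsilon,\,y_i+\delta),\ \ (2,\,y_i+\delta),\\
v_iv_j,\ j=i+3: & (x_j+\delta,\,y_i),\ \ (x_j+\delta,\,y_j+\varepsilon),\\
v_iv_j,\ j=i+4: & (x_i+\varepsilon,\,y_i+\delta),\ \ (x_j,\,y_i+\delta),\\
\text{any other } v_iv_j: & (x_i+\varepsilon,\,y_i+\delta),\ \ (x_j+\delta,\,y_i+\delta),\ \ (x_j+\delta,\,y_j+\varepsilon).
\end{array}
$$
These edges meet the closed unit disk and the coordinate axes only in their endpoints.
Their axis-parallel segments lie on distinct lines, stay in $(0,2]^2$, and avoid the interiors of the squares $Q_i$.
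An oblique segment either leaves some $v_i$ through the interior of $Q_i$, or runs from the line $y=2$ to $p$, or runs from the line $x=2$ to $q$.
Oblique segments at the same vertex have different directions.
So every new crossing is between a horizontal and a vertical segment, and is interior to both.

Exactly $2\ell+(\ell-3)+(\ell-4)=4\ell-7$ edges have two bends.
Compared with three bends on every edge, we save at least $3\cdot\frac{5\ell}2+2+(4\ell-7)=\frac{23}{2}h-\frac{79}2$ bends.
The edges with fewer than three bends have $2(4\ell-7)+1=8h-37$ bends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Consider a RAC drawing with $n\ge3$ vertices, $m$ edges and $b$ bends.
Give each face $f$ of $G_0$ the charge $ch(f)=d_f+4(r_f-2)$.
Triangles have charge $-1$ and quadrangles have charge $0$. Call all other faces \emph{large}.
A large face has charge at least $1$, because $r_f=2$ and $d_f=0$ would mean that $n=2$.
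Let $X$ be the total charge of the large faces. By (\ref{eqn:euler}) with $\lambda=4$,
\begin{equation}
\label{eqn:m0}
2m_0=4n-8+\tau-X .
\end{equation}
We substitute this, together with $b^*\le b$ and $|E(H)|\le 3n-6$, into Lemma~\ref{lemma:main}. The result is
\begin{equation}
\label{eqn:b}
3m-b\le 10n-12+m_0-\tau\le 12n-16-X/2 .
\end{equation}
As $X\geq 0$, this proves the first statement.

Now let $m=4n+k$ with $k\ge0$. We show that $X$ must be large.
Every crossed edge lies in one face of $G_0$ and joins two vertices of its boundary.
A triangle contains no crossed edge, and a quadrangle contains at most two. There are at most $(2m_0-3\tau)/4$ quadrangles.
The boundary of a large face $f$ has at most $d_f$ vertices if $r_f=1$, and at most $d_f+r_f$ vertices if $r_f\ge2$.
In both cases this is at most $ch(f)+4$. Summing over the large faces and using (\ref{eqn:m0}), we get
$$m\le 2m_0-\frac{3\tau}2+\sum_f\binom{ch(f)+4}{2}\le 4n-8+\sum_f\left(\binom{ch(f)+4}2-ch(f)\right).$$
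For $x\ge1$ we have $\binom{x+4}2-x=(x^2+5x+12)/2\le(x^2+17x)/2$.
Hence $2k\le X^2+17X\le(X+9)^2$, that is, $X\ge\sqrt{2k}-9$. Now (\ref{eqn:b}) gives
$$b\ge 3k+16+X/2\ge 3k+\sqrt{k/2}+11 .$$

It remains to bound $\beta(n,m)$ from above. Note that $4n\le\binom n2$ forces $n\ge9$.
Let $h=\min\{n,\lceil\sqrt{2k}\,\rceil+12\}$, so that $9\le h\le\sqrt{2k}+13$.
Draw $K_h$ as in Lemma~\ref{lemma:clique}. Next to it, place a straight-line RAC drawing on the other $n-h$ vertices with at least $4(n-h)-18$ edges.
For $n-h\ge4$ we use an extremal drawing from~\cite{Didimo} and at most two isolated vertices. For $n-h\le3$ no edges are needed.

Let the whole drawing have $m'$ edges and $b'$ bends. If $h=n$, then $m'=\binom n2\ge m$. Otherwise
$$m'\ge\binom h2+4(n-h)-18=4n+\frac{(h-12)(h+3)}2\ge 4n+k=m .$$
In both cases
$$3m'-b'\ge\frac{23}2h-\frac{79}2+12(n-h)-54\ge 12n-\sqrt{k/2}-100 .$$
Delete $m'-m$ edges, starting with those that have three bends.
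If only such edges are deleted, then $3m'-b'$ does not change, and at most $3k+\sqrt{k/2}+100$ bends remain.
If they are all used up, then at most $8h-37\le 8\sqrt{2k}+67\le 3k+78$ bends remain.
\end{proof}

\section{Proof of Theorem \ref{thm:planar}}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
In a drawing with at most two bends per edge we have $b^*\le 2(m-m_0)+m_0=2m-m_0$.
So the planar subgraph $H$ of Lemma~\ref{lemma:main} satisfies $m\le 7n-6+|E(H)|$, which is the first statement.
If $G$ has no cycle shorter than $g$, then neither has $H$, and Euler's formula gives $|E(H)|\le\frac g{g-2}(n-2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bip}}

We place the vertices on equally spaced parallel lines and fill each strip between consecutive lines with a bipartite graph.
The crossed segments in a strip have two perpendicular directions, and neighboring strips use different pairs of directions.
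This allows five crossed end segments at every vertex, one more than a single pair of directions would permit.

Write $[s,t]$ for the point $s\cdot(4,2)+t\cdot(-1,2)$. The two basis vectors are perpendicular.
We call a segment \emph{vertical} if $s$ is constant on it, \emph{horizontal} if $t$ is constant on it, and \emph{oblique} otherwise.
For $i\in\mathbb Z$ let
$$u_i=[20i,\,-20i]=(100i,\,0),\qquad w_i=[20i+10,\,150-20i]=(100i-110,\,320).$$
Join $u_0$ to $w_{-1},w_0,\ldots,w_7$ by the following nine edges.
$$
\begin{array}{r|l|l|l}
d & \text{first bend} & \text{second bend} & w_d\\ \hline
-1 & {[-12,0]} & {[-12,169]} & {[-10,170]}\\
0 & {[2,1]} & {[2,149]} & {[10,150]}\\
1 & {[12,-31]} & {[12,129]} & {[30,130]}\\
2 & {[46,0]} & {[46,109]} & {[50,110]}\\
3 & {[4,1]} & {[4,90]} & {[70,90]}\\
4 & {[1,4]} & {[90,4]} & {[90,70]}\\
5 & {[0,46]} & {[109,46]} & {[110,50]}\\
6 & {[1,12]} & {[129,12]} & {[130,30]}\\
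7 & {[1,2]} & {[149,2]} & {[150,10]}
\end{array}
$$
The \emph{layer} $L$ consists of these edges and their translates by the integer multiples of $[20,-20]$.

\begin{lemma}
\label{lemma:layer}
The layer $L$ is a RAC drawing.
\end{lemma}

\begin{proof}
Up to these translations, the vertical and the horizontal segments are as follows.
$$
\begin{array}{r|l}
s & \text{range of } t\\ \hline
0 & 0\ldots46\\
2 & 1\ldots149\\
4 & 1\ldots90\\
6 & 40\ldots149\\
8 & -20\ldots149\\
10 & 84\ldots150\\
12 & -31\ldots129
\end{array}
\qquad\qquad
\begin{array}{r|l}
t & \text{range of } s\\ \hline
0 & -12\ldots0\\
0 & 0\ldots46\\
2 & 1\ldots149\\
4 & 1\ldots90\\
6 & 40\ldots149\\
10 & 84\ldots150\\
12 & 1\ldots129
\end{array}
$$
Their supporting lines have even coordinates. Each of these lines carries a single segment, except that two horizontal segments meet at each $u_i$.
The vertical and horizontal lines through a vertex carry only segments that end at this vertex.
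Every bend either joins a vertical and a horizontal segment, or has one odd coordinate.
So no vertical or horizontal segment passes through a vertex or through a bend of another edge.
It remains to check that the oblique segments are not crossed.

The oblique segments at $u_0$ end at
$$[2,1],\ [4,1],\ [1,2],\ [1,4],\ [1,12],\ [12,-31],$$
and those at $w_0$ end at
$$[-8,149],\ [2,149],\ [6,149],\ [8,149],\ [9,146],\ [9,142],\ [9,132].$$
Oblique segments at the same vertex have different directions. Those at different vertices are disjoint:
at $u_i$ we have $20i\le s\le 20i+12$ and $s+t\le13$, while at $w_i$ we have $20i-8\le s\le 20i+10$ and $s+t\ge141$.

Apart from the segment from $u_0$ to $[12,-31]$, each of the listed segments has its interior in one of the open rectangles
$$(0,4)\times(0,1),\qquad (0,1)\times(0,12),\qquad (-8,10)\times(149,150),\qquad (9,10)\times(132,150),$$
written in the coordinates $s,t$. By the tables, no vertical or horizontal segment enters these rectangles.
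For the last one, note that the horizontal segments with $t=140,142,144,146$ satisfy $s\le9$.

The interior of the remaining segment lies in $(0,12)\times(-31,0)$. The only vertical or horizontal segments that enter this rectangle
are the two at the bend $[8,-20]$, and they satisfy $s\ge8$ and $t\ge-20$.
On the oblique segment, $s\ge8$ implies $t\le-62/3<-20$. So it is not crossed either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
A triangle-free planar graph on $n\ge3$ vertices has at most $2n-4$ edges, so Theorem~\ref{thm:planar} gives the upper bound $9n-10$.

For the construction we return to the Cartesian coordinates $x,y$.
The glide reflection $\gamma(x,y)=(-110-x,\,y+320)$ maps $u_i$ to $w_{-i}$.
We claim that the layers $\gamma^j(L)$, $j\in\mathbb Z$, meet each other only in vertices.

Every segment of the edge $u_0w_d$ lies in the cone with apex $w_d$ spanned by $(-4,-2)$ and $(1,-2)$.
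The one exception is the first segment for $d=-1$, which lies in the corresponding cone at $w_0$.
Hence $\gamma^{-1}(L)$ lies in the union of the cones with apexes $u_i$ spanned by $(4,-2)$ and $(-1,-2)$.
These cones meet the half-plane $y\ge0$ only in their apexes.
They also avoid the open triangle $T$ with corners $u_0$, $u_1$ and $(80,-40)$, as well as its translates by multiples of $(100,0)$.

Up to translation, the only bends of $L$ below the line $y=0$ are $[12,-31]=(79,-38)$ and $[8,-20]=(52,-24)$.
Both lie in $T$. The segments at these bends end at $u_0$ or $u_1$, or leave $T$ through the side $u_0u_1$.
So the part of $L$ below $y=0$ lies in the translates of $T$, and $L$ meets $\gamma^{-1}(L)$ only in the vertices $u_i$.
Non-consecutive layers are disjoint, since $-40<y\le320$ on $L$. This proves the claim.

By Lemma~\ref{lemma:layer}, the union of the layers is a periodic two-bend RAC drawing of an infinite $18$-regular graph.
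It is bipartite, because its edges join consecutive rows, and its edges have bounded length.
Take $n$ vertices closest to the origin. All but $O(\sqrt n)$ of them have all their neighbors among the chosen vertices,
so they induce a bipartite graph in $R_2$ with $9n-O(\sqrt n)$ edges.

Finally, suppose that a bipartite graph has a two-bend RAC drawing in which all crossed segments are parallel to the $x$-axis or the $y$-axis.
We argue as in~\cite{Axis}. At most $4n$ edges have an end segment parallel to an axis.
The other edges can be crossed only in their middle segments.
They split into two plane graphs, according to whether or not they have a middle segment parallel to the $x$-axis.
So there are at most $4n+2(2n-4)=8n-8$ edges, and for large $n$ our graphs have no such drawing.
\end{proof}

\section{Remarks}

We have not determined the additive constants in Theorems~\ref{thm:total} and~\ref{thm:planar},
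nor the exact maximum number of edges in $R_2$.
The proof of Lemma~\ref{lemma:main} treats the unbounded face like any other face,
and a closer analysis of this face is the natural place to look for an improvement.

We also do not know the optimal coefficient of $n$ for graphs in $R_2$ of girth $g\ge5$.
The coefficient in Theorem~\ref{thm:planar} tends to $8$ as $g$ grows, and we do not expect this limit to be tight.

\begin{thebibliography}{9}

\bibitem{OneBend}
P. Angelini, M. A. Bekos, H. F\"orster, M. Kaufmann: {\it On RAC drawings of graphs with one bend per edge},
Theoret. Comput. Sci. {\bf 828--829}: 42--54, 2020.

\bibitem{Axis}
P. Angelini, M. A. Bekos, J. Katheder, M. Kaufmann, M. Pfister, T. Ueckerdt: {\it Axis-parallel right angle crossing graphs},
arXiv:2306.17073, 2023.

\bibitem{Arikushi}
K. Arikushi, R. Fulek, B. Keszegh, F. Mori\'c, C. D. T\'oth: {\it Graphs that admit right angle crossing drawings},
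Comput. Geom. {\bf 45}(4): 169--177, 2012.

\bibitem{Didimo}
W. Didimo, P. Eades, G. Liotta: {\it Drawing graphs with right angle crossings},
Theoret. Comput. Sci. {\bf 412}(39): 5156--5166, 2011.

\bibitem{FKM}
R. Fulek, B. Keszegh, F. Mori\'c: {\it Drawing graphs with orthogonal crossings}, arXiv:1001.3117, 2010.

\bibitem{Density}
M. Kaufmann, B. Klemz, K. Knorr, M. M. Reddy, F. Schr\"oder, T. Ueckerdt: {\it The density formula: one lemma to bound them all},
Proc. GD 2024, LIPIcs {\bf 320}, 2024. arXiv:2311.06193.

\bibitem{Toth}
C. D. T\'oth: {\it On RAC drawings of graphs with two bends per edge},
J. Graph Algorithms Appl. {\bf 28}(2): 37--45, 2024.

\end{thebibliography}
\end{document}
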